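\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\rho}{\varrho}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\FillRad}{FillRad}

\begin{document}
\centerline{\bf A short proof of the linear bound}
\centerline{\bf in Gromov's systolic inequality}
\vskip 0.8truecm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.} Nabutovsky proved that if every point of a closed Riemannian
manifold $M^n$ is the center of a ball of some radius $t\le r$ and of volume less
than $2t^n/n!$, then the $(n-1)$-dimensional Alexandrov width of $M^n$ is less
than $r$. It follows that $\sys_1(M^n)\le n\,\vol^{1/n}(M^n)$ whenever $M^n$ is
essential.

We give a simpler proof, with the same constants, valid for all compact Riemannian
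polyhedra. In place of an almost minimal separating hypersurface we use the best
ordering of a finite covering by balls. The proof involves no smoothing, no
transversality, no subpolyhedra and no approximate minimizers.

\vskip 0.8truecm

\section{Introduction.}

Let $M^n$ be a closed Riemannian manifold. Nabutovsky ([N]) showed that if each of
its points is the center of a ball of radius $t\le r$ and volume less than
$2t^n/n!$, where $t$ may vary with the point, then $M^n$ can be mapped to an
$(n-1)$-dimensional complex so that every fiber lies in a ball of radius less than
$r$. This sharpens a theorem of Guth ([Gu17]), and it implies Gromov's filling
radius and systolic inequalities ([Gr]) with constants linear in $n$.

Here we deduce this theorem from the following observation. Cover a space by
finitely many open balls $U_1,\dots,U_N$, and put them in some order. Call a point
of $\partial U_i$ \emph{visible} if it lies in the closure of no earlier ball. The
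set $Y$ of visible points cuts the space into parts, each contained in one of the
balls. Now choose the order for which $Y$ has the least area. Moving $U_i$ to the
front erases $Y\cap U_i$ and adds at most $\partial U_i$. Hence
$$\operatorname{area}(Y\cap U_i)\le\operatorname{area}(\partial U_i)
\quad\text{for every } i.$$
We use this $n-1$ times, lowering the dimension by one each time. A pigeonhole
argument then deals with the remaining one-dimensional set.

The only non-elementary fact in the proof of the width bound is the coarea
inequality for rectifiable sets, stated at the beginning of section 3. No lemma of
[N] or [P] is used.

\section{Results.}

\subsection{Definitions and historical context.}
A \emph{Riemannian polyhedron} is a finite simplicial complex whose simplices carry
smooth Riemannian metrics that agree on common faces. Compact Riemannian manifolds
are examples. We assume that polyhedra are connected (otherwise treat the components
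separately), and denote by $d$ the length metric and by $B(x,t)$ the open ball.

The \emph{Alexandrov width} $UR_{n-1}(X)$ is the infimum of those $t$ for which $X$
has a continuous map to a simplicial complex of dimension $\le n-1$ with every fiber
contained in a ball of radius $t$. Asking instead for fibers of diameter $\le t$, one
gets the \emph{Urysohn width} $UW_{n-1}(X)\le 2UR_{n-1}(X)$. The \emph{filling
radius} $\FillRad(M^n)$ of a closed manifold is the infimum of those $t$ for which the
image of $M^n$ under the embedding $x\mapsto d(x,\cdot)\in L^\infty(M^n)$ bounds in its
$t$-neighbourhood. The \emph{systole} $\sys_1(X)$ is the least length of a
non-contractible loop. An $n$-dimensional polyhedron $X$ is \emph{essential} if no map
$X\to K(\pi_1(X),1)$ inducing an isomorphism of fundamental groups has its image in
the $(n-1)$-skeleton.

Gromov ([Gr]) bounded the filling radius, and the systole of essential manifolds, by
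$c(n)\vol^{1/n}$. Guth ([Gu17]) did the same for the width. Papasoglu ([P]), building
on [Gu10] and [LLNR], found a much shorter route. He takes a set of almost minimal
area among all sets that cut the space into small parts. Inside any small ball this
set can be exchanged for the bounding sphere, so it has small area there, and one can
use induction on the dimension. Nabutovsky ([N]) carried this out for subpolyhedra,
and obtained the constant $2/n!$ and the variable radii.

The later accounts known to us keep this scheme. Petrunin ([Pe]) gives a concise
exposition for a fixed radius and a weaker constant. Alpert ([A]) and Zhang ([Z]), who
apply the method to simplicial volume, supply the stratification and subdivision
arguments needed to check that the exchange produces a subpolyhedron. Avvakumov,
Balitskiy, Hubard and Karasev ([ABHK]) prove a combinatorial analogue, in which one
counts the vertices of a complex and exact minimizers exist for that reason.

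In the proof below, the descent in dimension and the exchange of the inside of a ball
for its boundary are Papasoglu's ideas. The rule for choosing the radii, and the
discovery that a factor $2$ can be gained in dimension one, are Nabutovsky's. Working
with coverings rather than maps was suggested by Karasev (see [N]). Cutting a space by
an ordered list of balls is an old device (see [CKR] for random orders), and testing an
optimal order by moving one element is familiar from tournaments ([HT]). What is new,
as far as we know, is to fix the spheres \emph{before} minimizing, and then to minimize
only over their order. This has three consequences.

First, there are finitely many competitors. The minimum is attained, and the exchange
inequality has no error term. One compactness argument, made at the start, replaces
both the parameters $\epsilon,\delta,\tau$ carried through the induction in [N] and the
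semicontinuity argument that removes them.

Second, the separating set is a closed subset of finitely many slices, and we need to
know nothing else about it. We do not smooth distance functions, apply Sard's theorem,
triangulate level sets, or pass to intrinsic metrics. In return we quote the coarea
inequality for rectifiable sets rather than for manifolds.

Third, an ordering directly produces disjoint open subsets of the \emph{whole} space.
So no map or covering has to be extended from a separating set to the ambient space.

\subsection{Results.}
We prove the main theorem of [N] in the polyhedral generality in which it is
established there, in a slightly more precise form. Given $r>0$, call a finite family
of pairwise disjoint open subsets of $X$ a \emph{layer} if each of them is contained in
a ball of radius less than $r$.

\begin{theorem}\label{main}
Let $X$ be a compact Riemannian polyhedron of dimension $n\ge1$, and let $r>0$. Suppose
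that every $x\in X$ admits a radius $t\in(0,r]$ with $\vol B(x,t)<2t^n/n!$. Then $X$ is
covered by $n$ layers. In particular, $UR_{n-1}(X)<r$.
\end{theorem}

Put $c_n=(n!/2)^{1/n}$. Then $c_n\le n/2$, since $n!\le 2(n/2)^n$ by induction and the
inequality $(1+1/n)^n\ge2$. The hypothesis of Theorem \ref{main} holds with $t=r$ for
every $r>c_n\vol^{1/n}(X)$. Together with Gromov's inequality
$\FillRad(M^n)\le\frac12UW_{n-1}(M^n)$ for closed manifolds ([Gr], Appendix 1), this
gives:

\begin{theorem}[{[N]}]\label{width}
Every compact $n$-dimensional Riemannian polyhedron $X$ satisfies
$$\tfrac12UW_{n-1}(X)\le UR_{n-1}(X)\le c_n\vol^{1/n}(X)\le\tfrac n2\vol^{1/n}(X).$$
If $X$ is a closed manifold, then also $\FillRad(X)\le c_n\vol^{1/n}(X)$.
\end{theorem}

At the end of section 3 we recall how the systolic inequality follows.

\begin{theorem}[{[N]}]\label{systole}
Every essential compact $n$-dimensional Riemannian polyhedron $X$ satisfies
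$\sys_1(X)\le 2c_n\vol^{1/n}(X)\le n\vol^{1/n}(X)$.
\end{theorem}

The separate results of [N] on Hausdorff content are not discussed here.

\subsection{From coverings to maps.}
The last assertion of Theorem \ref{main} follows from the first in the usual way. If
$n$ layers cover $X$, their members form a finite open covering of multiplicity
$\le n$, so its nerve has dimension $\le n-1$. A subordinate partition of unity maps $X$
to the nerve, and each fiber lies in a member of the covering. As there are finitely
many members, $UR_{n-1}(X)<r$.

\section{Proof of Theorems \ref{main} and \ref{systole}.}

For a Borel subset $A$ of a Riemannian manifold, let $|A|_k$ be its $k$-dimensional
Hausdorff measure, normalized to agree with Lebesgue measure on $\mathbb R^k$. Call $A$
\emph{$k$-rectifiable} if $|A|_k<\infty$ and, up to a set of measure zero, $A$ is covered
by countably many Lipschitz images of subsets of $\mathbb R^k$. In a polyhedron we apply
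these definitions in each open simplex and add up the measures. Thus $X$ is
$n$-rectifiable, $|\cdot|_n$ is the volume, and $|\cdot|_0$ counts points. Finite unions
and Borel subsets of $k$-rectifiable sets are $k$-rectifiable.

\medskip\noindent
{\bf Coarea inequality} ([F], Theorem 3.2.22). {\it If $k\ge1$, the set $A\subset X$ is
$k$-rectifiable, and $f:X\to\mathbb R$ is $1$-Lipschitz, then $A\cap\{f=u\}$ is
$(k-1)$-rectifiable for almost every $u$, and}
$$\int_{\mathbb R}|A\cap\{f=u\}|_{k-1}\,du\le|A|_k.$$

This is stated in [F] for subsets of a Euclidean space. To obtain it in $X$, cut each
open simplex into countably many Borel sets lying in $(1+\eta)$-bi-Lipschitz charts, add
up the inequalities, and let $\eta\to0$.

Our first lemma is the last step of the descent. It is needed only for the factor $2$ in
$2t^n/n!$; see the remark after the proof of Theorem \ref{main}.

\begin{lemma}\label{last}
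Let $Z\subset X$ be compact, and let $0<\rho<r$. Let $\mathcal U$ be a finite family of
open sets, each having at most one boundary point in $Z$. Suppose that for every $z\in Z$
some $U\in\mathcal U$ satisfies $z\in U$ and $\overline U\subset B(z,\rho)$. Then $Z$ is
covered by one layer.
\end{lemma}

\begin{proof}
Choose $\delta>0$ with $\rho+2\delta<r$. Partition $Z$ into finitely many non-empty
pieces of diameter $\le\delta$ so that, for every $U\in\mathcal U$, each piece lies in
$U$, in $\partial U$, or outside $\overline U$. Form a graph by joining two pieces when
one meets the closure of the other. No edge joins a piece in $U$ to a piece outside
$\overline U$, and at most one piece lies in $\partial U$. Therefore
$$\text{a simple path with both ends outside $\overline U$ cannot visit $U$.}\eqno(*)$$

Let $K$ be the union of the pieces in one component of the graph. It contains the closure
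of each of its pieces, so it is compact. It suffices to show that each such $K$ lies in a
ball of radius $\rho+2\delta$, for then small neighbourhoods of these disjoint compact
sets form a layer.

Suppose that $K$ lies in no such ball. For each piece $P\subset K$ pick a point $p\in P$,
and a piece $P'\subset K$ containing a point $p'$ with $d(p,p')\ge\rho+2\delta$. Fix a
spanning tree of the component, and assign to $P$ the first edge of the path in the tree
from $P$ to $P'$. A tree has fewer edges than vertices, so some edge $PQ$ is assigned to
both $P$ and $Q$. Then $P'$ and $Q'$ are on opposite sides of this edge, and the simple
path between them in the tree visits $P$. Since $d(p,q)\le2\delta$, both $p'$ and $q'$ lie
outside $B(p,\rho)$. This contradicts $(*)$ for a set $U\in\mathcal U$ with $p\in U$ and
$\overline U\subset B(p,\rho)$.
\end{proof}

The next lemma is the observation from the introduction.

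\begin{lemma}\label{order}
Let $U_1,\dots,U_N$ be an open covering of $X$, and let $\mu$ be a Borel measure on $X$
with $\mu(\partial U_i)<\infty$ for all $i$. Then there are pairwise disjoint open sets
$V_i\subset U_i$ such that $Y=X\setminus\bigcup_iV_i$ is contained in
$\bigcup_i\partial U_i$, and
$$\mu(Y\cap U_i)\le\mu(\partial U_i)\quad\text{for all } i.$$
\end{lemma}

\begin{proof}
Given an ordering of the covering, let $V_i$ be $U_i$ minus the closures of all the sets
that precede it. The sets $V_i$ are open and disjoint. If $\overline U_j$ is the first
closure that contains a point $y$, then $y\in Y$ if and only if $y\in\partial U_j$. In
particular, $Y\subset\bigcup_i\partial U_i$ and $\mu(Y)<\infty$.

Among the $N!$ orderings choose one with the least $\mu(Y)$. Moving $U_i$ to the front
does not change the first closure of any point outside $\overline U_i$, so it replaces $Y$
by $\partial U_i\cup(Y\setminus\overline U_i)$. By minimality,
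$\mu(Y)\le\mu(\partial U_i)+\mu(Y\setminus\overline U_i)$. That is,
$\mu(Y\cap\overline U_i)\le\mu(\partial U_i)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For each $x$ take $t$ as in the hypothesis, and $\epsilon\in(0,t/3)$ so small that
$|B(x,t)|_n<2(t-3\epsilon)^n/n!$. Finitely many of the balls $B(x,\epsilon)$ cover $X$;
denote their data by $x_i,t_i,\epsilon_i$. Put
$$f_i=d(x_i,\cdot)-\epsilon_i,\qquad T_i=t_i-3\epsilon_i,\qquad
\rho=\max_i\,(t_i-\epsilon_i)<r.$$
The sets $\{f_i<0\}$ cover $X$, and by the triangle inequality
\begin{equation}\label{near}
\{f_i\le T_i\}\subset B(z,\rho)\quad\text{whenever } f_i(z)<0.
\end{equation}

For $k=n,n-1,\dots,1$ we construct a compact $k$-rectifiable set $Z_k$ such that
$X\setminus Z_k$ is covered by $n-k$ layers, and for each $i$
\begin{equation}\label{thin}
|Z_k\cap\{f_i<s\}|_k<\frac{2s^k}{k!}\quad\text{for some } s\in(0,T_i].
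\end{equation}
We start with $Z_n=X$ and $s=T_i$. Given $Z_k$, the coarea inequality and \eqref{thin}
yield
$$\int_0^s|Z_k\cap\{f_i=u\}|_{k-1}\,du<\frac{2s^k}{k!}
=\int_0^s\frac{2u^{k-1}}{(k-1)!}\,du.$$
So there is $u_i\in(0,s)$ at which the left integrand is smaller than the right one and the
slice is $(k-1)$-rectifiable. The open sets $U_i=\{f_i<u_i\}$ cover $X$. As
$\partial U_i\subset\{f_i=u_i\}$, each $Z_k\cap\partial U_i$ is $(k-1)$-rectifiable, and
\begin{equation}\label{slice}
|Z_k\cap\partial U_i|_{k-1}<\frac{2u_i^{k-1}}{(k-1)!}.
\end{equation}

If $k\ge2$, apply Lemma \ref{order} with $\mu(A)=|Z_k\cap A|_{k-1}$, and put
$Z_{k-1}=Z_k\cap Y$. The sets $V_i\subset B(x_i,\rho)$ form a layer that covers
$Z_k\setminus Z_{k-1}$. The compact set $Z_{k-1}$ lies in
$\bigcup_i(Z_k\cap\partial U_i)$, so it is $(k-1)$-rectifiable. Finally,
$|Z_{k-1}\cap U_i|_{k-1}\le|Z_k\cap\partial U_i|_{k-1}$. By \eqref{slice}, this gives
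\eqref{thin} for $k-1$, with $s=u_i$.

If $k=1$, then \eqref{slice} says that each $U_i$ has at most one boundary point in $Z_1$.
By \eqref{near} and Lemma \ref{last}, one more layer covers $Z_1$.
\end{proof}

\noindent
{\bf Remark.} If one assumes $\vol B(x,t)<t^n/n!$, then Lemma \ref{last} can be dropped.
The same argument, with $1$ in place of $2$, ends with $Z_1\cap\partial U_i=\emptyset$ for
all $i$, and Lemma \ref{order} supplies the last layer as well. This already gives a
constant linear in $n$ in Theorems \ref{width} and \ref{systole}.

\begin{proof}[Proof of Theorem \ref{systole}]
This deduction is due to Karasev and is based on [S] (see [N]); we include it for
completeness. If the theorem fails, choose $r$ with $c_n\vol^{1/n}(X)<r<\frac12\sys_1(X)$.
Theorem \ref{main} gives a finite open covering of multiplicity $\le n$ by non-empty sets
$V$, each lying in a ball of radius $r$.

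Every loop in such a ball is contractible in $X$. Indeed, we may assume that the loop has
finite length. Cut it into arcs shorter than $\sys_1(X)-2r$, and join their endpoints to
the center by shortest paths. Each of the resulting triangles is shorter than the systole.

Hence the preimage of each $V$ in the universal covering $\widetilde X$ is a disjoint union
of open copies of $V$, permuted freely and transitively by $\pi=\pi_1(X)$. The nerve $L$ of
the covering of $\widetilde X$ by all these copies has dimension $\le n-1$, and a partition
of unity lifted from $X$ gives a $\pi$-equivariant map $\widetilde X\to L$. The vertices of
a simplex of $L$ lie in different orbits, so $\pi$ permutes the simplices freely. The
universal covering $E$ of $K(\pi,1)$ is contractible, so induction over the skeleta gives an
equivariant cellular map $L\to E$. The composition $\widetilde X\to E$ descends to a map
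$X\to K(\pi,1)$ that induces an isomorphism of fundamental groups and has its image in the
$(n-1)$-skeleton. Thus $X$ is not essential, a contradiction.
\end{proof}

\end{document}
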